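\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, mathtools, esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Determination of Power-Law Conductors and Fluids from the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that measurements on an open piece of a Lipschitz boundary determine there all the derivatives of the conductivity and of the exponent in the weighted $p(x)$-Laplace equation. The same holds for the viscosity and the exponent of a power-law fluid, and for sums of power laws, yield stress included. Hence real-analytic media of these kinds are unique in the bulk, in every dimension $n\ge 2$, with real data and with no smallness condition.
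\end{abstract}

In a nonlinear conductor the current is often modelled as a power of the electric field, and in a non-Newtonian fluid the stress as a power of the rate of strain. Let such a material fill a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge 2$. The potential in the conductor solves
\begin{equation}\label{eq:conductor}
\dv(\gamma\abs{\nabla u}^{p-2}\nabla u)=0,
\end{equation}
and the velocity of a slow flow of the fluid solves
\begin{equation}\label{eq:fluid}
\dv(\gamma\abs{Du}^{p-2}Du)=\nabla\varpi,\qquad \dv u=0,
\end{equation}
where $Du$ is the symmetric gradient and $\varpi$ the pressure. Both $\gamma$ and $p$ may vary from point to point, and we want to find them from measurements on a nonempty open set $\Gamma\subset\partial\Omega$.

We treat the two problems at once, and we allow sums of powers. For conductors, a \emph{field} is a real function and $Du:=\nabla u$. For fluids, it is a real divergence-free vector field and $Du:=\frac12(\nabla u+\nabla u^T)$. A \emph{law} is a function
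\begin{equation*}
\Phi(x,t)=\sum_{i=1}^m\frac{\gamma_i(x)}{p_i(x)}\,t^{p_i(x)},\qquad t\ge 0,
\end{equation*}
whose coefficients are Borel functions on $\overline\Omega$ with
\begin{equation*}
0<c\le\gamma_i\le C,\qquad 1+c\le p_1\le C,\qquad p_1>p_2>\dots>p_m\ge 1.
\end{equation*}
The case $m=1$ gives \eqref{eq:conductor} and \eqref{eq:fluid}. A term with $p_m=1$ is a yield stress, as in the fluids of Bingham, Casson and Herschel--Bulkley.

The energy of a field is $I(u):=\int_\Omega\Phi(x,\abs{Du})$. Let $\cV$ be the space of fields $w\in W^{1,1}(\R^n)$ that vanish outside $\Omega$ and have finite energy. Let $\cD$ be the space of fields $F\in C_c^\infty(\R^n)$ whose support meets $\partial\Omega$ only in $\Gamma$. By Korn's inequality and strict convexity, $I$ has a unique minimizer $u_F$ in $F+\cV$, and this is the solution with boundary value $F$. What we measure is the power
\begin{equation*}
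\cP(F):=\int_\Omega\sum_{i=1}^m\gamma_i\abs{Du_F}^{p_i},\qquad F\in\cD.
\end{equation*}
When $p_m>1$ the Euler--Lagrange equation shows that $\cP(F)=\langle\Lambda F,F\rangle$, where $\Lambda$ is the Dirichlet-to-Neumann map,
\begin{equation*}
\langle\Lambda F,G\rangle:=\int_\Omega\sum_{i=1}^m\gamma_i\abs{Du_F}^{p_i-2}Du_F\cdot DG.
\end{equation*}

For a linear conductor the question is Calder\'on's problem \cite{Cal}. Kohn and Vogelius \cite{KV} showed that the data fix every derivative of a smooth conductivity at the boundary, and therefore fix a real-analytic conductivity everywhere. Alessandrini \cite{Ale} reached Lipschitz domains by means of singular solutions. For rough conductivities, Brown \cite{Bro} recovered the boundary value, and Ponce-Vanegas \cite{PV} the normal derivative. Uniqueness in the bulk for smooth conductivities and $n\ge3$ is due to Sylvester and Uhlmann \cite{SU}. Recent preprints treat $W^{1,n}$ conductivities \cite{CJLT} and smooth metrics with local data \cite{OAI}. For Newtonian fluids see \cite{HLW,LUW}.

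Much less is known for \eqref{eq:conductor}, even when $p\neq2$ is a known constant. Salo and Zhong \cite{SZ} posed the problem and determined $\gamma$ at the boundary, and Brander \cite{Bra} determined $\nabla\gamma$ there. Under sign conditions one can compare two conductivities or find the convex hull of an inclusion \cite{GKS,BHKS}. C\^arstea and Feizmohammadi \cite{CF} proved uniqueness for smooth conductivities in the plane. For $n\ge3$ they proved it for real-analytic conductivities with one small directional derivative. They linearize at a solution without critical points, and the smallness serves to produce that solution. A law with a linear term and known exponents is studied in \cite{CK}. Variable exponents have been studied in dimension one \cite{BW,BS}, where the data cannot distinguish a medium from its rearrangements.

As far as we know, the analogue of the theorem of Kohn and Vogelius was open for \eqref{eq:conductor} when $n\ge 3$, and it was open in every dimension $n\ge2$ for unknown variable exponents and for \eqref{eq:fluid}. We prove it in all these cases. Objects attached to a second law carry a tilde.

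\begin{theorem}\label{thm:boundary}
Suppose that $\Phi$ and $\tilde\Phi$ are laws with $\cP(F)=\tilde\cP(F)$ for every $F\in\cD$.

{\bf (A)} Let $m=\tilde m=1$, and let $k\ge0$ be an integer. If $\gamma,p,\tilde\gamma,\tilde p$ are of class $W^{s,q}$ near $\Gamma$, where $1<q<\infty$ and $s>\max\{k+\frac1q,\frac nq\}$, then
\begin{equation*}
\nabla^j\gamma=\nabla^j\tilde\gamma\quad\text{and}\quad\nabla^jp=\nabla^j\tilde p\quad\text{a.e. on }\Gamma,\quad\text{for }0\le j\le k.
\end{equation*}

{\bf (B)} If the coefficients of both laws are of class $C^\infty$ near $\Gamma$, then $m=\tilde m$, and all the functions $\gamma_i-\tilde\gamma_i$ and $p_i-\tilde p_i$ vanish to infinite order on $\Gamma$.
\end{theorem}

Away from $\Gamma$ the coefficients are only measurable. The condition $s>k+\frac1q$ is the one under which the traces in (A) exist, and $s>\frac nq$ makes the coefficients H\"older continuous. In the linear case with $k\le1$ the latter condition is not needed \cite{PV}.

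We take the plan of the proof from Ponce-Vanegas \cite{PV}. He computes the energy of a dipole concentrated at a boundary point, and he chooses the point so that the rough coefficient is approximated there with a power rate. To see higher derivatives we need multipoles of high order. In a linear medium one gets them by differentiating or superposing solutions, and here neither operation is available. Nor do we know how to linearize, since the equations degenerate where $Du=0$.

What survives of linearity is that $u_{-F}=-u_F$. We place about $\log\frac1r$ bumps on the boundary inside a ball of radius $r$, and we use the Borsuk--Ulam theorem to choose their heights so that a fixed number of moments of the solution vanish on each of a sequence of annuli. The energy then drops by a large factor across each annulus. For linear equations with measurable coefficients, this use of moment conditions on nested regions is due to Bebendorf and Hackbusch \cite{BH} and to Babu\v{s}ka and Lipton \cite{BL}. The outcome is our main tool, proved in Section~\ref{sec:multipoles}.

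\begin{theorem}\label{thm:multipole}
Suppose that $\Phi$ is a law and that $p_1$ is H\"older continuous near $y\in\Gamma$. There are $q_0>p_1(y)$ and $C$ with the following property. Let $M\ge1$ and $\varepsilon>0$, let $r$ be small enough, and set $A:=r^{-M}$. Then there are $F\in\cD$ and $v\in F+\cV$, both vanishing outside $B_r(y)$, such that
\begin{equation}\label{eq:almost_min}
I(v)\le I(u_F)+1
\end{equation}
and
\begin{equation}\label{eq:spread}
\frac1{r^n}\int_\Omega\abs[\Big]{\frac{Dv}{A}}^{q_0}\le C,\qquad
\frac1{r^n}\int_\Omega\abs[\Big]{\frac{Dv}{A}}\ge r^\varepsilon.
\end{equation}
\end{theorem}

Thus $v$ is a minimizer up to a relative error smaller than any prescribed power of $r$. The price is the factor $r^\varepsilon$, and the power rate in the approximation of the coefficients pays for it. We prove the version of that rate which we need in Section~\ref{sec:Taylor}.

Since $\Omega$ is connected, Theorem~\ref{thm:boundary}(B) gives uniqueness in the bulk.

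\begin{theorem}\label{thm:bulk}
Let $n\ge2$, and suppose that the coefficients of $\Phi$ and $\tilde\Phi$ are real-analytic in a neighborhood of $\Omega\cup\Gamma$. Then, for conductors as well as for fluids,
\begin{equation*}
\cP=\tilde\cP\text{ on }\cD\quad\text{implies}\quad m=\tilde m,\ \ \gamma_i=\tilde\gamma_i\ \text{ and }\ p_i=\tilde p_i\ \text{ in }\Omega.
\end{equation*}
\end{theorem}

The proof gives no explicit reconstruction formula, and it does not decide uniqueness in the bulk for coefficients that are merely smooth. Our conventions are listed after Section~\ref{sec:Taylor}.

\section{Determination at the Boundary}\label{sec:determination}

In this section we deduce Theorem~\ref{thm:boundary} from Theorem~\ref{thm:multipole} and Lemma~\ref{lem:Taylor}.

We first pass from the power to the least energy $E(F):=I(u_F)$, as in \cite{CFPPT}. The function $\lambda\mapsto E(\lambda F)$ is convex and vanishes at zero. For $t>0$ it lies below the differentiable function $\lambda\mapsto I(\frac\lambda tu_{tF})$, $\lambda>0$, and touches it at $\lambda=t$. Its derivative at $t$ is therefore $\cP(tF)/t$, and
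\begin{equation*}
E(F)=\int_0^1\cP(tF)\,\frac{dt}t.
\end{equation*}
Hence $E=\tilde E$ on $\cD$ under the hypothesis of Theorem~\ref{thm:boundary}.

\subsection{Comparison of Two Laws}

We use a multipole of one law as a competitor for the other. This is the device behind the monotonicity inequalities in \cite{GKS,BHKS}, but here the difference of the laws needs a sign only to leading order at one point. When $k=0$ we read $\abs{x\cdot\nu}^k$ as $1$.

\begin{lemma}\label{lem:comparison}
Suppose that $0\in\Gamma$, that $p_1$ and $\tilde p_1$ are H\"older continuous near $0$, and that $\tilde p_1(0)\le p_1(0)$. Let $\nu$ be a unit vector, let $k\ge0$, $0<\alpha\le1$, $1\le\sigma\le p_1(0)$ and $0\le\sigma'<\sigma$. Assume that for every $N$ and every small enough $r$
\begin{equation}\label{eq:gap}
\Phi(x,t)-\tilde\Phi(x,t)\ge\big(c\abs{x\cdot\nu}^k-r^{k+\alpha}\big)t^\sigma-C(1+t^{\sigma'})
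\end{equation}
for $x\in\Omega\cap B_r$ and $0\le t\le r^{-N}$. Then $E\neq\tilde E$.
\end{lemma}

\begin{proof}
Let $q_0$ be the exponent of Theorem~\ref{thm:multipole} for $\Phi$, and take $p_1(0)<q_1<q_0$. We fix
\begin{equation*}
\beta:=\frac\alpha{k+1},\qquad 0<\varepsilon<\beta\min\Big\{\frac1\sigma,\,1-\frac1{q_0}\Big\}.
\end{equation*}
Next we fix $M\ge n+k+1$ with $M(\sigma-\sigma')\ge k+1$, and then $N$ with $N(q_0-q_1)\ge Mq_0$. For small $r$ let $F$ and $v$ be given by Theorem~\ref{thm:multipole}, and write $t:=\abs{Dv}$.

Near the origin $\tilde\Phi(x,t)\lesssim1+t^{q_1}$, so $v-F\in\tilde\cV$ by \eqref{eq:spread}. If $E=\tilde E$, then \eqref{eq:almost_min} yields
\begin{equation}\label{eq:one_sided}
I(v)\le\tilde E(F)+1\le\tilde I(v)+1.
\end{equation}
We split $\Omega\cap B_r$ into $H:=\{t>r^{-N}\}$ and its complement $R$. By \eqref{eq:spread} and the choice of $N$,
\begin{equation}\label{eq:high}
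\int_H\big(t+\tilde\Phi(x,t)\big)\le Cr^{N(q_0-q_1)}\int_Ht^{q_0}\le Cr^n\le1.
\end{equation}
Therefore $\int_R(\Phi-\tilde\Phi)(x,t)\le2$, by \eqref{eq:one_sided}. We insert \eqref{eq:gap}, and we bound the integrals of $t^\sigma$ and $t^{\sigma'}$ by H\"older's inequality and \eqref{eq:spread}. By the choice of $M$ we obtain
\begin{equation}\label{eq:weighted}
\int_R\abs{x\cdot\nu}^kt^\sigma\lesssim1+r^{n+k+\alpha}A^\sigma+r^nA^{\sigma'}\lesssim r^{n+k+\alpha}A^\sigma.
\end{equation}

Now we estimate $r^{-n}\int t/A$ in three pieces. The set $H$ contributes at most $r^{M-n}\le r$, by \eqref{eq:high}. The slab $\{\abs{x\cdot\nu}\le r^{1+\beta}\}$ meets $B_r$ in measure $O(r^{n+\beta})$, so it contributes $O(r^{\beta(1-1/q_0)})$, by \eqref{eq:spread}. On the rest of $R$, \eqref{eq:weighted} gives $r^{-n}\int(t/A)^\sigma\lesssim r^{\alpha-k\beta}=r^\beta$, so this part contributes $O(r^{\beta/\sigma})$. The sum is $o(r^\varepsilon)$, which contradicts the lower bound in \eqref{eq:spread}.
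\end{proof}

\subsection{Laws with One Term}\label{sec:one}

Suppose that the conclusion of Theorem~\ref{thm:boundary}(A) fails. After lowering $k$, we may assume that the derivatives of order less than $k$ of $\gamma-\tilde\gamma$ and $p-\tilde p$ vanish a.e. on $\Gamma$, while some derivative of order $k$ does not. By Lemma~\ref{lem:Taylor} there is a point of $\Gamma$, which we take as the origin, such that for $x\in\Omega$ near it
\begin{equation*}
\gamma-\tilde\gamma=\mu\,\omega+O(\abs x^{k+2\alpha}),\qquad
p-\tilde p=\mu_1\omega+O(\abs x^{k+2\alpha}).
\end{equation*}
Here $\omega(x):=\abs{x\cdot\nu}^k$, $(\mu,\mu_1)\neq(0,0)$, and $0<2\alpha<1$ is so small that the four coefficients are $C^{2\alpha}$ near $0$.

Set $g:=\log(\gamma/p)-\log(\tilde\gamma/\tilde p)$. The difference $\log\gamma-\log\tilde\gamma$ is $\gamma-\tilde\gamma$ times a positive $C^{2\alpha}$ function, and likewise for $p$. Hence
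\begin{equation*}
g=\mu_0\omega+O(\abs x^{k+2\alpha}),\qquad(\mu_0,\mu_1)\ne(0,0).
\end{equation*}
After exchanging the laws if necessary, either $\mu_1>0$, or $\mu_1=0$ and $\mu_0>0$. In both cases $\tilde p(0)\le p(0)=:\sigma$, and there are $t_0\ge1$ and $c_1>0$ such that $\mu_0+\mu_1\log t\ge c_1$ for $t\ge t_0$.

Write $T:=\gamma t^p/p$ and $\tilde T:=\tilde\gamma t^{\tilde p}/\tilde p$, so that
\begin{equation*}
T-\tilde T=T(1-e^{-\Theta}),\qquad\Theta:=g+(p-\tilde p)\log t.
\end{equation*}
Fix $N$. For $x\in\Omega\cap B_r$ and $t_0\le t\le r^{-N}$ we have
\begin{equation*}
\Theta\ge c_1\omega-\Delta,\qquad\Delta:=Cr^{k+2\alpha}\big(1+N\log\tfrac1r\big).
\end{equation*}
When $r$ is small it follows that
\begin{equation*}
1-e^{-\Theta}\ge(1-e^{-c_1\omega})-(e^\Delta-1)\ge c\,\omega-2\Delta.
\end{equation*}
In the same range $\frac12\le t^{p(x)-\sigma}\le2$, by the H\"older continuity of $p$, so $T\sim t^\sigma$. For $t\le t_0$ both $T$ and $\tilde T$ are bounded. Altogether, for small $r$,
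\begin{equation}\label{eq:term_gap}
T-\tilde T\ge(c\,\omega-r^{k+\alpha})t^\sigma-C\qquad\text{for }x\in\Omega\cap B_r,\ 0\le t\le r^{-N}.
\end{equation}
This is \eqref{eq:gap} with $\sigma'=0$. Lemma~\ref{lem:comparison} then gives $E\ne\tilde E$, and this contradiction proves Theorem~\ref{thm:boundary}(A).

\subsection{Laws with Several Terms}

We prove Theorem~\ref{thm:boundary}(B) term by term, starting with the largest exponent. Let $i\ge1$, and assume that for every $l<i$ both laws have an $l$-th term, with coefficients that agree to infinite order on $\Gamma$. Let the origin be any point of $\Gamma$, and fix $N$. By the mean value theorem, the first $i-1$ terms of $\Phi$ and of $\tilde\Phi$ differ by $O(r^j)$, for every $j$, when $x\in\Omega\cap B_r$ and $t\le r^{-N}$. In particular they differ by at most $1$ for small $r$.

Suppose that only one law has an $i$-th term, say $\Phi$. Then $i\ge2$, so $p_1(0)=\tilde p_1(0)$, and in the range above $\Phi-\tilde\Phi\ge c\,t^{p_i(0)}-C$. Thus \eqref{eq:gap} holds with $k=0$, $\sigma=p_i(0)$ and $\sigma'=0$, which is impossible by Lemma~\ref{lem:comparison}.

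Suppose next that both laws have an $i$-th term, and that its coefficients do not agree to infinite order on $\Gamma$. We apply the computation of Section~\ref{sec:one} to these two terms. After choosing the origin and perhaps exchanging the laws, they satisfy \eqref{eq:term_gap} with $\tilde p_i(0)\le p_i(0)=\sigma$. We also have $\tilde p_1(0)\le p_1(0)$, with equality if $i\ge2$. The later terms of $\Phi$ are nonnegative. The later exponents of $\tilde\Phi$ are smaller than $\sigma$ at the origin, so near it those terms are $O(1+t^{\sigma'})$ for some $0\le\sigma'<\sigma$. Once more \eqref{eq:gap} holds, which is impossible. Theorem~\ref{thm:boundary}(B) follows by induction.

\section{Multipoles at the Boundary}\label{sec:multipoles}

Here we prove Theorem~\ref{thm:multipole}. We write $p:=p_1$ and $p_0:=p(y)$. After a rigid motion, $y=0$ and $\Omega$ agrees in a ball $B_{r_0}$ with $\{x_n>\psi(x')\}$, where $\psi:\R^{n-1}\to\R$ is $L$-Lipschitz. We fix exponents
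\begin{equation*}
1<a<p_0<b,\qquad\frac1a-\frac1b<\frac1n,\qquad\frac a{p_0}<\theta<1.
\end{equation*}
We extend $p$ as a H\"older function to $B_{r_0}$, and we shrink $r_0$ so that $a\le\theta p\le p\le b$ there and $B_{r_0}\cap\partial\Omega\subset\Gamma$. All the balls below lie in $B_{r_0}$.

We use two properties of the law. The first is that
\begin{equation}\label{eq:growth}
t^p\lesssim\Phi(x,t)\lesssim1+t^p.
\end{equation}
The second is that for $\kappa>0$, $0\le\eta\le1$ and $t,t'\ge0$
\begin{equation}\label{eq:convex}
\Phi(x,\eta t+t')\le(1+\kappa)\,\eta\,\Phi(x,t)+C_\kappa(1+t'^{\,p}).
\end{equation}
It holds term by term, because the exponents lie in a bounded subset of $[1,\infty)$.

Set $K:=2(1+L)^2$ and $S_\rho(z):=\{\rho<\abs{x-z}<K\rho\}$. The norms $\norm\cdot_{a,S}$ are taken with the normalized measure on $S$. We denote by $\pi$ a field with $D\pi=0$, that is, a constant for conductors and an infinitesimal rigid motion for fluids.

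\begin{lemma}\label{lem:Korn}
Let $w\in\cV$ and $S=S_\rho(z)$.

{\bf (i)} There is $\pi$ such that $\norm{w-\pi}_{b,S}\le C\rho\norm{Dw}_{a,S}$. If $z\in\partial\Omega$, we can take $\pi=0$.

{\bf (ii)} For every $\vartheta>0$ there are polynomials $P_1,\dots,P_d$, vector-valued for fluids and independent of $w$, $z$ and $\rho$, such that
\begin{equation*}
\int_Sw\cdot P_l\Big(\frac{x-z}\rho\Big)dx=0\ \text{ for }l\le d\quad\text{implies}\quad\norm w_{b,S}\le\vartheta\rho\norm{Dw}_{a,S}.
\end{equation*}
\end{lemma}

\begin{proof}
We rescale to $S_1(0)$, which is smooth and connected. The first claim of (i) follows from the inequalities of Korn, Poincar\'e and Sobolev. If $z\in\partial\Omega$, then $w$ vanishes on a ball $B'\subset S$ of radius $c\rho$. Since $\pi$ is affine, $\norm\pi_{b,S}\lesssim\norm\pi_{b,B'}\lesssim\norm{w-\pi}_{b,S}$, so we may drop it.

For (ii), let $P_1,P_2,\dots$ span the polynomials. If no $d$ works, there are $w_d$ on $S_1(0)$, orthogonal to $P_1,\dots,P_d$, with $\norm{w_d}_b=1$ and $\norm{Dw_d}_a\le1/\vartheta$. By Korn's inequality they are bounded in $W^{1,a}$, which embeds compactly in $L^b$. A limit point has norm one and is orthogonal to every polynomial, which is absurd.
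\end{proof}

The next lemma turns these bounds into bounds with the variable exponent.

\begin{lemma}\label{lem:modular}
Fix $N$, and let $S=S_\rho(z)$ with $\rho$ small enough. If $\norm e_{b,S}\le\vartheta\norm f_{a,S}$ and $\norm f_{a,S}\le\rho^{-N}$, then
\begin{equation*}
\fint_S\abs e^p\le C(\vartheta+\vartheta^b)\Big[1+\Big(\fint_S\abs f^{\theta p}\Big)^{1/\theta}\Big].
\end{equation*}
The constant $C$ does not depend on $N$ or on $\vartheta>0$.
\end{lemma}

\begin{proof}
Set $t:=\max\{1,\norm f_{a,S}\}$ and $\lambda:=t^{p(z)}$. Since $1\le t\le\rho^{-N}$ and $p$ is H\"older continuous, $\lambda/2\le t^p\le2\lambda$ on $S$ for small $\rho$. Hence
\begin{equation*}
\fint_S\abs e^p\le2\lambda(\vartheta+\vartheta^b)\fint_S\Big(1+\abs[\Big]{\frac e{\vartheta t}}^b\Big)\le4\lambda(\vartheta+\vartheta^b).
\end{equation*}
If $t=1$ we are done. Otherwise we integrate the elementary inequality $\xi^a\le\frac12+2^b\xi^{\theta p}$ with $\xi=\abs f/t$, and we get $\fint_S\abs{f/t}^{\theta p}\ge2^{-b-1}$. Thus $\lambda^\theta\lesssim\fint_S\abs f^{\theta p}$.
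\end{proof}

To cut off a divergence-free field we use the following known fact \cite{ADM,DRS}. If $U$ is a bounded John domain and $f\in L^b(U)$ has mean zero, then $f=\dv\zeta$ for some $\zeta\in W_0^{1,b}(U)$ with $\norm{\nabla\zeta}_{L^b}\le C\norm f_{L^b}$. The constant depends only on $n$, $b$ and the John constant of $U$.

\begin{lemma}\label{lem:cut}
Let $w\in\cV$ and $S=S_\rho(z)$. Suppose that either $z\in\partial\Omega$ and $\pi=0$, or $B_{K\rho}(z)\subset\Omega$. Then there is $\phi\in\cV$, vanishing outside $B_{K\rho}(z)$, such that
\begin{equation*}
D\phi=\eta Dw+e,\qquad\norm e_{b,S}\le C\rho^{-1}\norm{w-\pi}_{b,S}.
\end{equation*}
Here $0\le\eta\le1$, $\eta=1$ on $B_\rho(z)$, $\eta=0$ outside $B_{K\rho}(z)$, and $e=0$ outside $S\cap\Omega$.
\end{lemma}

\begin{proof}
The map $\Psi(x):=(x',x_n-\psi(x'))$ and its inverse are $(1+L)$-Lipschitz. Set $\xi(x):=\abs{\Psi(x)-\Psi(z)}/((1+L)\rho)$ and $\eta:=\min\{1,(2-\xi)_+\}$. The set $U:=\Omega\cap\{1<\xi<2\}$ lies in $S$. It is the image under $\Psi^{-1}$ of a half-annulus or of an annulus, so it is a John domain with a constant that depends only on $n$ and $L$.

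For conductors we take $\phi:=\eta(w-\pi)$. For fluids, the function
\begin{equation*}
f:=\dv(\eta(w-\pi))=\nabla\eta\cdot(w-\pi)
\end{equation*}
vanishes a.e. outside $U$ and has mean zero, and we take $\phi:=\eta(w-\pi)-\zeta$ with $\zeta$ as above. The bound for $e$ follows from $\abs{\nabla\eta}\le1/\rho$. Finally, $\phi$ has finite energy because $p\le b$.
\end{proof}

From now on $M$ is fixed, $A=r^{-M}$ and $Z:=A^{p_0}$. For small $r$ we have $Z/2\le A^p\le2Z$ within distance $O(r)$ of the origin. Let $F\in\cD$ be supported in $B_r$ with $\abs{DF}\le A$, and set $u:=u_F$ and $w:=u-F\in\cV$. From $I(u)\le I(F)$ and \eqref{eq:growth} we get
\begin{equation}\label{eq:energy}
I(u)+\int_\Omega\abs{Dw}^p\lesssim Zr^n.
\end{equation}
In particular $\norm{Dw}_{a,S}\le\rho^{-N}$ on annuli of radius $\rho\lesssim r$, with $N=Mp_0+n+1$. So Lemma~\ref{lem:modular} applies on them with $f=Dw$.

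\begin{lemma}[Higher Integrability]\label{lem:Gehring}
There are $q_0\in(p_0,b]$ and $C$, independent of $M$, such that $\norm{Dw}_{q_0,B_r}\le CA$ for small $r$ and all $F$ as above.
\end{lemma}

\begin{proof}
We follow the classical route through a reverse H\"older inequality for $G:=\abs{Dw}^p$. Let $z$ and $\rho\lesssim r$ be as in Lemma~\ref{lem:cut}, and take $\pi$ from Lemma~\ref{lem:Korn}(i), so that $\norm e_{b,S}\lesssim\norm{Dw}_{a,S}$. In $\Omega$ we have
\begin{equation*}
D(u-\phi)=(1-\eta)Du+\eta DF-e.
\end{equation*}
The inequality $I(u)\le I(u-\phi)$ and \eqref{eq:convex} then give
\begin{equation*}
\int_{\Omega\cap B_\rho(z)}\Phi(x,\abs{Du})\le\kappa\int_{\Omega\cap B_{K\rho}(z)}\Phi(x,\abs{Du})+C_\kappa\int_{B_{K\rho}(z)}(Z+\abs e^p).
\end{equation*}
By \eqref{eq:growth} and Lemma~\ref{lem:modular} we obtain, for every $\kappa>0$,
\begin{equation}\label{eq:reverse}
\fint_{B_\rho(z)}G\le\kappa\fint_{B_{K\rho}(z)}G+C_\kappa\Big[\Big(\fint_{B_{K\rho}(z)}G^\theta\Big)^{1/\theta}+Z\Big].
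\end{equation}

For an arbitrary center $z$, the ball $B_{K\rho}(z)$ lies in $\Omega$, or misses $\Omega$, or contains a point $z'\in\partial\Omega$. In the second case $G=0$ on it. In the third we apply \eqref{eq:reverse} to $B_{(K+1)\rho}(z')\supset B_\rho(z)$. Hence \eqref{eq:reverse} holds for all centers $\abs z\lesssim r$, with $K(K+2)$ in place of $K$. By covering a cube $Q$ with boundedly many small balls, we get the same inequality with $Q$ on the left and $2Q$ on the right.

Gehring's lemma, in the form of Giaquinta and Modica \cite[Ch.~V, Prop.~1.1]{Gia}, states that if this inequality holds for all cubes in a fixed cube, with $\kappa\le\kappa_0(n,\theta)$, then
\begin{equation*}
\Big(\fint_QG^{1+\delta}\Big)^{1/(1+\delta)}\le C\Big(\fint_{2Q}G+Z\Big),
\end{equation*}
where $\delta>0$ and $C$ depend only on $n$, $\theta$ and $C_\kappa$. Together with \eqref{eq:energy} this gives $\fint_{B_r}\abs{Dw/A}^{(1+\delta)p}\le C$. We take $q_0:=\min\{b,(1+\frac\delta2)p_0\}$.
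\end{proof}

It remains to find many boundary values which no field can attain with little strain. The choice below works for every Lipschitz graph.

\begin{lemma}\label{lem:bumps}
For small $h$ and every integer $\mathcal N\ge1$ there are $F_0,\dots,F_{\mathcal N}\in\cD$, with disjoint supports in $B_h$ and with $\abs{DF_l}\le1$, such that for $\lambda\in\R^{\mathcal N+1}$ and $w\in\cV$
\begin{equation*}
\int_{\Omega\cap B_h}\abs[\Big]{D\Big(\sum_l\lambda_lF_l+w\Big)}\ge c\Big(\frac h{\mathcal N}\Big)^n\max_l\abs{\lambda_l}.
\end{equation*}
\end{lemma}

\begin{proof}
Take $0\neq g\in C_c^\infty(\{\abs{x'}<1\})$, and $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-L-1,L+1]$. With $f(x):=g(x')\chi(x_n)$ we form the Airy stress
\begin{equation*}
\Sigma:=\partial_n^2f\,e_1\otimes e_1-\partial_1\partial_nf\,(e_1\otimes e_n+e_n\otimes e_1)+\partial_1^2f\,e_n\otimes e_n,
\end{equation*}
which is symmetric and divergence-free. For fluids we set $X:=\Sigma$ and $V:=\Sigma e_n$. For conductors we set $X:=\Sigma e_n$ and $V:=\Sigma_{nn}$. We normalize $g$ so that $\abs{DV}\le1$.

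If $\varphi$ is $L$-Lipschitz and $\varphi(0)=0$, then $\Sigma=\partial_1^2g\,e_n\otimes e_n$ on the graph of $\varphi$. By the divergence theorem,
\begin{equation*}
\int_{\{x_n>\varphi(x')\}}X\cdot DV=-\int_{\R^{n-1}}(\partial_1^2g)^2=:-c_0\ne0.
\end{equation*}
For $\ell=ch/\mathcal N$ we can choose $z_0,\dots,z_{\mathcal N}\in\partial\Omega$ so that the sets $z_l+\ell\operatorname{supp}f$ are disjoint and lie in $B_h$. Put $F_l:=\ell V((x-z_l)/\ell)$ and $X_l:=X((x-z_l)/\ell)$. Since $w$ vanishes outside $\Omega$, we have $\int_\Omega X_l\cdot Dw=\int_{\R^n}X_l\cdot Dw=0$. Therefore
\begin{equation*}
\int_\Omega X_l\cdot D\Big(\sum_j\lambda_jF_j+w\Big)=-c_0\lambda_l\ell^n,
\end{equation*}
and the lemma follows because $X$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multipole}]
Set $h:=r^{1+\varepsilon/(2n)}$ and $\rho_j:=K^jh$, and let $J$ be the largest integer with $\rho_J\le r$. Then $J\lesssim\varepsilon\log\frac1r$ and $K^{-J}\le Kr^{\varepsilon/(2n)}$. We can therefore fix $\tau\in(0,\frac12]$, depending on $M$ and $\varepsilon$ but not on $r$, such that
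\begin{equation}\label{eq:tau}
\tau^{J-1}Z\le C_\tau.
\end{equation}
Below we choose $\vartheta\in(0,1]$ in terms of $\tau$. Let $P_1,\dots,P_d$ be the corresponding polynomials of Lemma~\ref{lem:Korn}(ii), and write $S_j:=S_{\rho_j}(0)$ for $0\le j<J$.

We first choose the boundary value. We apply Lemma~\ref{lem:bumps} with $\mathcal N:=dJ$, and we set
\begin{equation*}
F^\lambda:=A\sum_l\lambda_lF_l,\qquad w^\lambda:=u_{F^\lambda}-F^\lambda.
\end{equation*}
The map $\lambda\mapsto w^\lambda$ is odd, because $I$ is even and the minimizer is unique. It is also weakly continuous in $W_0^{1,p_-}(\Omega)$, where $p_-:=\inf p>1$. Indeed, if $\lambda^i\to\lambda$, then $w^{\lambda^i}$ is bounded in that space by Korn's inequality, and by lower semicontinuity every weak limit point $w^*$ satisfies
\begin{equation*}
I(F^\lambda+w^*)\le\limsup_iI(F^{\lambda^i}+w^{\lambda^i})\le\lim_iI(F^{\lambda^i}+w^\lambda)=I(F^\lambda+w^\lambda).
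\end{equation*}
Hence $w^*=w^\lambda$. It follows that the moments
\begin{equation*}
\int_{S_j}w^\lambda\cdot P_l(x/\rho_j)\,dx,\qquad0\le j<J,\quad1\le l\le d,
\end{equation*}
define an odd continuous map from $\{\max_l\abs{\lambda_l}=1\}\subset\R^{\mathcal N+1}$ to $\R^{\mathcal N}$. By the Borsuk--Ulam theorem it has a zero $\lambda$. We write $F$, $w$ and $u=F+w$ for the corresponding fields, and we note that $\abs{DF}\le A$.

Next we show that $u$ decays. Let $\phi_j$, $\eta_j$ and $e_j$ be given by Lemma~\ref{lem:cut} on $S_j$, and put
\begin{equation*}
v_j:=F+\phi_j,\qquad Y_j:=\int_{\Omega\setminus B_{\rho_j}}\Phi(x,\abs{Du}).
\end{equation*}
Since $F$ is supported in $B_h$, in $\Omega$ the strain $Dv_j$ equals $Du$ on $B_{\rho_j}$, equals $\eta_jDu+e_j$ on $S_j$, and vanishes elsewhere. Because the moments vanish,
\begin{equation}\label{eq:small_error}
\norm{e_j}_{b,S_j}\le C\vartheta\norm{Dw}_{a,S_j}.
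\end{equation}
Lemma~\ref{lem:modular}, Jensen's inequality and \eqref{eq:growth} then give $\int\abs{e_j}^p\le C\vartheta(Y_j+r^n)$. By minimality and \eqref{eq:convex},
\begin{align*}
0\le I(v_j)-I(u)&\le(1+\kappa)(Y_j-Y_{j+1})-Y_j+C_\kappa\int_{S_j}(1+\abs{e_j}^p)\\
&\le(\kappa+CC_\kappa\vartheta)Y_j-Y_{j+1}+CC_\kappa r^n.
\end{align*}
We take $\kappa=\tau/2$, and then $\vartheta$ with $CC_\kappa\vartheta\le\tau/2$. Thus
\begin{equation}\label{eq:decay}
0\le I(v_j)-I(u)\le\tau Y_j-Y_{j+1}+C_\tau r^n,\qquad0\le j<J.
\end{equation}
In particular $Y_{j+1}\le\tau Y_j+C_\tau r^n$. Iterating, and using \eqref{eq:energy} and \eqref{eq:tau}, we find
\begin{equation*}
Y_{J-1}\le\tau^{J-1}Y_0+2C_\tau r^n\le C'_\tau r^n.
\end{equation*}

We take $v:=v_{J-1}$, which vanishes outside $B_r$. By \eqref{eq:decay} it satisfies \eqref{eq:almost_min} for small $r$. The annulus $S_{J-1}\subset B_r$ has measure $\sim r^n$, so the upper bound in \eqref{eq:spread} follows from $\abs{Dv}\le A+\abs{Dw}+\abs{e_{J-1}}$, from \eqref{eq:small_error} and from Lemma~\ref{lem:Gehring}. Finally, since $d$ does not depend on $r$, Lemma~\ref{lem:bumps} gives
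\begin{equation*}
\frac1{r^n}\int_\Omega\abs[\Big]{\frac{Dv}A}\ge c\,\frac{r^{\varepsilon/2}}{(dJ)^n}\ge r^\varepsilon
\end{equation*}
for small $r$.
\end{proof}

\section{Taylor Points at the Boundary}\label{sec:Taylor}

Ponce-Vanegas \cite[Thm.~2]{PV} showed that a Sobolev function approaches its trace in the mean, with a power rate, at almost every boundary point. We control our multipoles only in $W^{1,q_0}$, so we need the rate in the uniform norm, and we need it to higher order.

\begin{lemma}\label{lem:Taylor}
Let $f\in W^{s,q}(\R^n)$ with $1<q<\infty$ and $s>\max\{k+\frac1q,\frac nq\}$. Suppose that $\nabla^jf=0$ a.e. on an open set $\Gamma'\subset\partial\Omega$ for $0\le j<k$. Then there is $\alpha>0$ such that, for a.e. $y\in\Gamma'$, we have $\nabla^kf(y)=k!\,\mu\,\nu^{\otimes k}$ for some $\mu\in\R$, where $\nu$ is the inner normal at $y$, and
\begin{equation}\label{eq:Taylor}
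f(x)=\mu\abs{(x-y)\cdot\nu}^k+O(\abs{x-y}^{k+\alpha})\qquad\text{as }\Omega\ni x\to y.
\end{equation}
\end{lemma}

\begin{proof}
By the Sobolev embedding we may lower $s$ and raise $q$ so that the hypotheses still hold and $s<k+1$. Set $\alpha:=s-k-\frac1q$. The measure
\begin{equation*}
\mathfrak m(U):=\int_U\int_{\R^n}\frac{\abs{\nabla^kf(x)-\nabla^kf(z)}^q}{\abs{x-z}^{n+(s-k)q}}\,dz\,dx
\end{equation*}
is finite. By Vitali's covering lemma, the set of $y\in\partial\Omega$ with $\limsup_{r\to0}r^{1-n}\mathfrak m(B_r(y))>\lambda$ has surface measure $O(1/\lambda)$. Hence $\mathfrak m(B_r(y))\le C_yr^{n-1}$ for a.e. $y$.

At such a point, the inequalities of Poincar\'e and Sobolev, rescaled to $B_r=B_r(y)$, give polynomials $T_r$ of degree at most $k$ with
\begin{equation*}
\sup_{B_r}\abs{f-T_r}+\sum_{j\le k}r^j\fint_{B_r}\abs{\nabla^j(f-T_r)}\lesssim r^{s-\frac nq}\mathfrak m(B_r)^{\frac1q}\le C_yr^{k+\alpha}.
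\end{equation*}
Thus $\abs{\nabla^j(T_r-T_{r/2})(y)}\le C_yr^{k+\alpha-j}$. Summing over dyadic $r$, we see that $T_r$ converges to a polynomial $T$, and that the same bound holds with $T$ in place of $T_r$. The trace of $\nabla^jf$ is a.e. the limit of its averages \cite{JW}, so we may assume that $\nabla^jT(y)=\nabla^jf(y)$ for $j\le k$. This proves the lemma when $k=0$.

Let $k\ge1$, and write $\Omega$ locally as $\{x_n>\psi(x')\}$. For smooth $g$ and $l<n$ we have
\begin{equation*}
\partial_l[g(x',\psi(x'))]=(\partial_lg+\partial_l\psi\,\partial_ng)(x',\psi(x')).
\end{equation*}
By density and the trace theorem this extends to $g=\nabla^{k-1}f$, whose trace is zero. So for a.e. $y$ the symmetric tensor $\nabla^kf(y)$ vanishes as soon as one of its arguments is tangent, which means that it equals $k!\,\mu\,\nu^{\otimes k}$ for some $\mu$. Taking $y=0$, we have shown that
\begin{equation}\label{eq:signed}
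f(x)=\mu(x\cdot\nu)^k+O(\abs x^{k+\alpha}).
\end{equation}

This is \eqref{eq:Taylor} unless $\mu\ne0$ and $x\cdot\nu<0$. In that case let $z:=(x',\psi(x'))$. Then $\abs z\lesssim\abs x$, and $z\cdot\nu\le x\cdot\nu<0$ because $x\in\Omega$ and $\nu_n>0$. Since $f$ is continuous, $f(z)=0$, so \eqref{eq:signed} at $z$ gives $\abs{x\cdot\nu}^k\le\abs{z\cdot\nu}^k\lesssim\abs x^{k+\alpha}$. Hence \eqref{eq:Taylor} holds in this case too.
\end{proof}

\subsection*{Notations}

\begin{itemize}
\item Sets: $x=(x',x_n)$, $B_r(y)$ is the open ball of center $y$ and radius $r$, and $B_r=B_r(0)$ unless we say otherwise. On $\partial\Omega$, ``a.e.'' refers to surface measure.
\item Constants: $c$ and $C$ are positive and may change from line to line. They may depend on the domain, the laws and the base point, but never on $r$. We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$.
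\item Averages: $\fint_S$ is the mean over $S$, and $\norm f_{a,S}:=(\fint_S\abs f^a)^{1/a}$. Matrices carry the Frobenius norm and inner product.
\item Spaces: $W^{s,q}$ is the Sobolev--Slobodeckij space. A coefficient is of a given class near a set $\Gamma'\subset\partial\Omega$ if each point of $\Gamma'$ has a neighborhood in $\overline\Omega$ on which the coefficient is the restriction of a continuous function of that class on $\R^n$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ADM} G.~Acosta, R.~Dur\'an, and M.~Muschietti. Solutions of the divergence operator on John domains. {\em Adv. Math.}, 206:373--401, 2006.

\bibitem{Ale} G.~Alessandrini. Singular solutions of elliptic equations and the determination of conductivity by boundary measurements. {\em J. Differential Equations}, 84:252--272, 1990.

\bibitem{BL} I.~Babu\v{s}ka and R.~Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. {\em Multiscale Model. Simul.}, 9:373--406, 2011.

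\bibitem{BH} M.~Bebendorf and W.~Hackbusch. Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients. {\em Numer. Math.}, 95:1--28, 2003.

\bibitem{Bra} T.~Brander. Calder\'on problem for the $p$-Laplacian: first order derivative of conductivity on the boundary. {\em Proc. Amer. Math. Soc.}, 144:177--189, 2016.

\bibitem{BHKS} T.~Brander, B.~Harrach, M.~Kar, and M.~Salo. Monotonicity and enclosure methods for the $p$-Laplace equation. {\em SIAM J. Appl. Math.}, 78:742--758, 2018.

\bibitem{BS} T.~Brander and J.~Siltakoski. Recovering a variable exponent. {\em Doc. Math.}, 26:713--731, 2021.

\bibitem{BW} T.~Brander and D.~Winterrose. Variable exponent Calder\'on's problem in one dimension. {\em Ann. Acad. Sci. Fenn. Math.}, 44:925--943, 2019.

\bibitem{Bro} R.~Brown. Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result. {\em J. Inverse Ill-Posed Probl.}, 9:567--574, 2001.

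\bibitem{Cal} A.~Calder\'on. On an inverse boundary value problem. In {\em Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., 1980.

\bibitem{CF} C.~C\^arstea and A.~Feizmohammadi. Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation. {\em Forum Math. Sigma}, 13, 2025.

\bibitem{CK} C.~C\^arstea and M.~Kar. Recovery of coefficients for a weighted $p$-Laplacian perturbed by a linear second order term. {\em Inverse Problems}, 37:015013, 2021.

\bibitem{CJLT} L.~Chen, Y.~Jiang, H.~Liu, and L.~Tao. Determining $W^{1,n}$ conductivities for Calder\'on's problem in $\R^n$. arXiv:2610.01529, 2026.

\bibitem{CFPPT} A.~Corbo Esposito, L.~Faella, G.~Piscitelli, R.~Prakash, and A.~Tamburrino. Monotonicity principle in tomography of nonlinear conducting materials. {\em Inverse Problems}, 37:045012, 2021.

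\bibitem{DRS} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, and K.~Schumacher. A decomposition technique for John domains. {\em Ann. Acad. Sci. Fenn. Math.}, 35:87--114, 2010.

\bibitem{Gia} M.~Giaquinta. {\em Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Princeton University Press, 1983.

\bibitem{GKS} C.-Y.~Guo, M.~Kar, and M.~Salo. Inverse problems for $p$-Laplace type equations under monotonicity assumptions. {\em Rend. Istit. Mat. Univ. Trieste}, 48:79--99, 2016.

\bibitem{HLW} H.~Heck, X.~Li, and J.-N.~Wang. Identification of viscosity in an incompressible fluid. {\em Indiana Univ. Math. J.}, 56:2489--2510, 2007.

\bibitem{JW} A.~Jonsson and H.~Wallin. {\em Function spaces on subsets of $\R^n$}. Math. Rep. 2, Harwood, 1984.

\bibitem{KV} R.~Kohn and M.~Vogelius. Determining conductivity by boundary measurements. {\em Comm. Pure Appl. Math.}, 37:289--298, 1984.

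\bibitem{LUW} R.-Y.~Lai, G.~Uhlmann, and J.-N.~Wang. Inverse boundary value problem for the Stokes and the Navier--Stokes equations in the plane. {\em Arch. Ration. Mech. Anal.}, 215:811--829, 2015.

\bibitem{OAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, github.com/openai/math, 2026.

\bibitem{PV} F.~Ponce-Vanegas. Recovery of the derivative of the conductivity at the boundary. arXiv preprint, August 2019.

\bibitem{SZ} M.~Salo and X.~Zhong. An inverse problem for the $p$-Laplacian: boundary determination. {\em SIAM J. Math. Anal.}, 44:2474--2495, 2012.

\bibitem{SU} J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary value problem. {\em Ann. of Math. (2)}, 125:153--169, 1987.

\end{thebibliography}

\end{document}
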